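\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\St}{\mathcal P}
\newcommand{\Cat}{\mathcal C}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\res}{res}

\title[Finite $A_n$-spaces which are not $A_{n+1}$-spaces]{Rank, associativity and finite complexes\\ with an $A_n$-form but no $A_{n+1}$-form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
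Stasheff's conditions $A_2,A_3,\dots$ lead from H-spaces to loop spaces. The classical constructions of finite complexes which satisfy $A_n$ but not $A_{n+1}$ require $n+1$ to be a prime. We construct a simply connected finite complex with this property for every $n$. The construction rests on an exact relation between rank and associativity at an odd prime $p$. The torsion free $p$-local H-spaces of rank $l$ due to Cooke, Harper and Zabrodsky always admit an $A_{p-l}$-form, and in each rank some of them admit no $A_{p-l+1}$-form. The first statement is proved by building an $A_{p-l}$-structure from symmetric products. The second is proved by evaluating a cohomology operation of order $l$ on the bar construction.
\end{abstract}

\maketitle

\section*{Introduction}

In 1963 Stasheff \cite{Sta63} used the polytopes now called associahedra to define a sequence of conditions $A_2,A_3,\dots$ on a space. The first says that the space is an H-space, and the second that it is a homotopy associative one. A compatible system of all of them makes a connected space into a loop space. To show that the conditions do not collapse, he turned to spaces studied by Adams \cite{Ada61}: an odd sphere localized at a prime $p$ has an $A_{p-1}$-form, and most such spheres have no $A_p$-form. In 1970 Zabrodsky \cite{Zab70} mixed these spheres with Lie groups and obtained finite complexes with the same property.

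In both cases the obstruction is the relation $\St^d y=y^p$, for a class $y$ of degree $2d$ in the projective $p$-space. Later restrictions on finite H-spaces, such as those of Wilkerson \cite{Wilk73}, Hubbuck and Mimura \cite{HM87} and Huang and Wu \cite{HW17}, use this relation or its analogue in $K$-theory, and they too concern $A_p$-forms. Iwase and Mimura \cite{IM89} found, for every $n\ge2$, particular $A_n$-forms which do not extend, but the underlying spaces admit other forms which do. See \cite{Hem18} for a survey of higher homotopies.

This leaves a basic question. Is every step of Stasheff's hierarchy visible on the homotopy types of finite complexes? When $n+1$ is composite, the classical argument is not available, and we know of no earlier example. We show that the answer is yes for all $n$.

The examples come from a second line of work. Cooke, Harper and Zabrodsky \cite{CHZ79}, and later Cohen and Neisendorfer \cite{CN84}, associated a $p$-local H-space of rank $l$ with any complex having $l\le p-2$ odd dimensional cells. Theriault \cite{The05} showed that it is homotopy associative for $l\le p-3$. The borderline rank $p-1$ was studied by Zabrodsky \cite{Zab79} and Harper \cite{Har82} for $p=3$, where a multiplication need not exist, and in \cite{GHMTW13} in general. The two bounds just quoted, and the bound $n\le p-1$ for spheres, are the cases $n=2$, $n=3$ and $l=1$ of the single inequality
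\[
n+l\le p .
\]
We prove that this inequality guarantees an $A_n$-form for all $n$ and $l$, and that it is sharp in every rank.

Here is the reason for sharpness. Let $l>1$ and $m=p-l+1$. In the projective $m$-space the class $y^p$ is zero. Suppose, however, that $\St^1$ acts on the space $V$ of generators as a single Jordan block. Then the symmetric powers $S^jV$ with $m\le j<p$ are free over the algebra generated by $\St^1$. Operations built from $\St^1$ therefore do not notice that the last stages of the projective $p$-space are missing. As a result $y^p$ leaves a non-zero trace in the $m$-th stage, as the value of an operation of order $l$. The use of a factorization of $\St^d$ to produce unstable higher operations on H-spaces goes back to Zabrodsky.

To pass to a finite complex one has to multiply by many spheres, and a factor of an $A_m$-space need not be an $A_m$-space. We show that our factor inherits the bar construction in a truncated sense, which is enough for the operation. This step uses strict units and the description of the bar construction given by Iwase \cite{Iwa}.

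The plan of the paper is as follows. In \S\ref{sec:prelim} we recall what is needed about $A_m$-forms and H-spaces of low rank, and in \S\ref{sec:results} we state the results. The existence theorem is proved in \S\ref{sec:sym}. In \S\ref{sec:bar} and \S\ref{sec:op} we set up the bar construction and the operation, and in \S\ref{sec:trunc} we remove the sphere factors. The proofs are completed in \S\ref{sec:proofs}. The appendix contains the one algebraic computation.

\section{Preliminaries}\label{sec:prelim}

Throughout, $p$ is an odd prime and $q=2(p-1)$. Homology and cohomology have coefficients in $\F_p$ unless others are shown. Spaces are well-pointed and of CW type. Diagrams are homotopy coherent, and limits and colimits are taken in the $\infty$-categorical sense \cite{HTT,HA}. For a spectrum $E$ and an interval $J\subset\Z$, we write $\tau_JE$ for the Postnikov piece which carries the groups $\pi_aE$ with $a\in J$.

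An \emph{$A_m$-form} on $X$ is a family of maps $K(k)\times X^k\to X$, $k\le m$, compatible with the faces and degeneracies of the associahedra $K(k)$. Thus the base point is always a strict unit. The existence of an $A_m$-form depends only on the homotopy type of $X$ \cite{BV73}.

An \emph{$A_m$-structure} on $X$ is a commutative ladder
\[
\begin{array}{ccccccc}
X\simeq E_0&\to&E_1&\to&\cdots&\to&E_{m-1}\\
\downarrow&&\downarrow&&&&\downarrow\\
\ast\simeq B_0&\to&B_1&\to&\cdots&\to&B_{m-1}
\end{array}
\]
in which each square is a homotopy pullback and each map $E_{j-1}\to E_j$ is null-homotopic.

\begin{thm}[Stasheff \cite{Sta63}; see also {\cite[\S2]{HKT19}}]\label{thm:stasheff}
A connected CW complex admits an $A_m$-form if and only if it admits an $A_m$-structure.
\end{thm}

If $X$ is simply connected, so are all the spaces in the standard $A_m$-structure of an $A_m$-form. Hence the localizations of $X$ admit $A_m$-forms whenever $X$ does.

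By an \emph{odd complex of rank $l$} we mean a CW complex with one $0$-cell and $l\ge1$ other cells, all of odd dimension at least $3$.

\begin{thm}[\cite{CHZ79,CN84}]\label{thm:CN}
Let $A$ be an odd complex of rank $l\le p-2$. There are a $p$-local H-space $M(A)$, with $H_*M(A)=\Lambda(\widetilde H_*A)$ as a Hopf algebra, and a map $\rho:\Omega\Sigma A_{(p)}\to M(A)$ with a right homotopy inverse. In homology, $\rho$ induces the abelianization of the tensor algebra on $\widetilde H_*A$.
\end{thm}

Let $\Gamma$ be a connected graded Hopf algebra of finite type over $\F_p$, $\Z_{(p)}$ or $\Q$, with coassociative coproduct $\psi$. Its \emph{cobar complex} $\Cob(\Gamma)$ has the part of $\Gamma^{\otimes j}$ of positive degree as its $j$-th term. The differential is $\delta=\sum(-1)^id^i$, where $d^0$ and $d^{j+1}$ insert $1$ at the two ends and the other $d^i$ apply $\psi$ to the $i$-th factor. We write $\Cob(\Gamma)^{\le m}$ for the quotient complex formed by the terms with $j\le m$. The symbol $S^j$ denotes the ordinary symmetric power of a module, without signs.

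\begin{lem}\label{lem:cobar}
If $\Gamma$ is an exterior algebra on generators of odd degree, then the generators can be chosen primitive. If $P$ is their span, then $H^j\Cob(\Gamma)=S^jP$ for $j\ge1$, and $x_1\otimes\dots\otimes x_j$ represents $x_1\cdots x_j$.
\end{lem}

\begin{proof}
The second assertion is the Koszul duality between exterior and polynomial algebras. For the first, suppose that the generators of degree less than $|x|$ have been made primitive, and let $\Gamma'$ be the subalgebra which they generate. The reduced coproduct of the generator $x$ is a $2$-cocycle of $\Cob(\Gamma')$ of odd internal degree. Since $H^2\Cob(\Gamma')$ lies in even internal degrees, it is the reduced coproduct of an element of $\Gamma'$. Subtract that element from $x$.
\end{proof}

\section{Results}\label{sec:results}

The following existence theorem is proved in \S\ref{sec:sym}.

\begin{thm}\label{thm:exist}
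For every odd complex $A$ of rank $l\le p-2$, the space $M(A)$ admits an $A_{p-l}$-form.
\end{thm}

The next theorem, proved in \S\ref{sec:proofs}, shows that one cannot do better.

\begin{thm}\label{thm:nonexist}
Let $1\le l\le p-1$, and let $d\ge p^4$ be prime to $p$. Let $M$ be the $p$-localization of a simply connected finite complex such that
\[
H^*(M;\Z_{(p)})=\Lambda(v_1,\dots,v_l),\qquad |v_i|=2d-1+(i-1)q,
\]
and $\St^1v_i=v_{i+1}$ modulo $p$ for $i<l$.
\begin{enumerate}
\item $M$ admits no $A_{p-l+1}$-form.
\item If $l\le p-3$, and $Y$ is any finite product of $p$-local spheres of odd dimensions between $3$ and $2d+2p^2$, then $M\times Y$ admits no $A_{p-l+1}$-form.
\end{enumerate}
\end{thm}

For these $l$ and $d$, let $A(l,d)$ be an odd complex with one cell in each dimension $2d-1+iq$, $0\le i<l$, on whose reduced cohomology $(\St^1)^{l-1}$ is non-zero. Such a complex is obtained by suspending the $(l-1)q$-skeleton of the Brown--Peterson spectrum $BP$, applying Freudenthal's theorem, and clearing denominators prime to $p$.

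\begin{cor}\label{cor:law}
Let $l\le p-2$, and let $d\ge p^4$ be prime to $p$. Then $M(A(l,d))$ admits an $A_n$-form if and only if $n+l\le p$.
\end{cor}

For $l=p-1$, Theorem \ref{thm:nonexist}(1) applies to the localized $(p-1)$-st symmetric product of $A(p-1,d)$, which is therefore not an H-space. So the rank bound of \cite{CHZ79} is sharp at every odd prime, and that of \cite{The05} is sharp by Corollary \ref{cor:law}.

We now state the main theorem, which is also proved in \S\ref{sec:proofs}.

\begin{thm}\label{thm:main}
For every $n\ge1$ there is a simply connected finite CW complex which admits an $A_n$-form and does not admit any $A_{n+1}$-form.

More precisely, let $n\ge3$ and let $p$ be any prime greater than $n$. For infinitely many $N$ there is a simply connected finite complex $X$ with an $A_n$-form, such that $X[1/p]\simeq\SU(N)[1/p]$ and $X_{(p)}$ admits no $A_{n+1}$-form.
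\end{thm}

\begin{rem}
(1) These complexes have dimension $N^2-1\not\equiv2\pmod 4$. By Browder's theorem \cite{Bro62}, a simply connected finite H-space of such a dimension has the homotopy type of a closed smooth manifold. So the hierarchy is strict already on closed manifolds.

(2) Some restriction on $d$ is needed in Theorem \ref{thm:nonexist}. At $p=3$, the two factors of $\SU(5)$ are H-spaces with cohomology of the stated form, with $l=2$ and $d=2,3$. We have not tried to improve the bound $p^4$, and we do not treat multiples of $p$.
\end{rem}

\section{$A_m$-structures from symmetric products}\label{sec:sym}

Fix an odd complex $A$ of rank $l\le p-2$, and let $0\le j\le p-l-1$. For a finite complex $X\supset A$, let $Z_j(X)\subset X^{p-1}$ consist of the tuples with at most $j$ entries outside $A$. Collapsing $A$ gives a map to a symmetric product,
\[
E_j(X):=Z_j(X)/\Sigma_{p-1}\longrightarrow \SP^j(X/A).
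\]
Its fibre over the base point is $\SP^{p-1}A$. For the reduced cone $X=CA$ we write $Z_j$ and $E_j\to B_j$ for the $p$-localizations of these spaces. Thus $B_j=\SP^j(\Sigma A)_{(p)}$. We put $M=E_0=(\SP^{p-1}A)_{(p)}$.

We use two elementary facts. The orbit space of a simply connected complex by a finite group with a fixed point is simply connected. For a group of order prime to $p$, the $p$-local homology of the orbit space is the module of coinvariants.

In particular, for $b<p$ the space $\overline{\SP}{}^bA=\SP^bA/\SP^{b-1}A=A^{\wedge b}/\Sigma_b$ has reduced $p$-local homology $\Lambda^b(\widetilde H_*(A;\Z_{(p)}))$. This vanishes for $l<b<p$, and $H_*M$ has total dimension $2^l$.

\begin{lem}\label{lem:fibre}
The sequence $M\to E_j\to B_j$ is a homotopy fibre sequence.
\end{lem}

\begin{proof}
The pair $(CA,A)$ is the realization of a simplicial pair which is $(A^{\vee k}\vee A,A)$ in degree $k$. So $E_j\to B_j$ is the realization of the localized maps
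\begin{equation}\label{eq:level}
E_j(A^{\vee k}\vee A)\longrightarrow\SP^j(A^{\vee k}).
\end{equation}
The source of \eqref{eq:level} is a subspace of $\SP^j(A^{\vee k})\times\SP^{p-1}A$. It is the union of the products $\SP^a(A^{\vee k})\times\SP^bA$ with $a\le j$ and $a+b\le p-1$.

Add the remaining products one at a time, in order of increasing $a+b$. The successive quotients are $\overline{\SP}{}^a(A^{\vee k})\wedge\overline{\SP}{}^bA$ with $p>b\ge p-j>l$, and they are $p$-locally acyclic. Hence \eqref{eq:level} is $p$-locally equivalent to a product projection with fibre $M$.

All simplicial operators restrict to the identity of this fibre, and the bases are connected. So every simplicial operator gives a homotopy pullback square. The lemma follows from \cite[Proposition 1.6]{Seg74}.
\end{proof}

It follows that the maps $E_j\to B_j$ form a ladder of homotopy pullbacks. The ladder maps to the localized Dold--Thom quasi-fibration \cite{DT58}
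\begin{equation}\label{eq:DT}
\SP^\infty A\longrightarrow\SP^\infty CA\longrightarrow\SP^\infty\Sigma A,
\end{equation}
whose total space is contractible. The induced map of fibres, $M\to(\SP^\infty A)_{(p)}$, is a rational equivalence.

\begin{lem}\label{lem:null0}
We have $M\simeq M(A)$, and $E_0\to E_1$ is null-homotopic.
\end{lem}

\begin{proof}
Let $\partial:\Omega\Sigma A_{(p)}=\Omega B_1\to M$ be the connecting map. By \eqref{eq:DT}, the loop map of $\Sigma A\to\SP^\infty\Sigma A$ factors through $\partial$ after localization. The map $\Sigma A\to\SP^\infty\Sigma A$ is surjective in cohomology. Hence the image of $\partial^*$ contains all cohomology suspensions of classes of $\Sigma A$.

These suspensions are the functionals on the tensor algebra which vanish on tensors of length other than one. By Theorem \ref{thm:CN}, they are the images under $\rho^*$ of algebra generators of $H^*M(A)$. If $\sigma$ is a right homotopy inverse of $\rho$, it follows that $(\partial\sigma)^*:H^*M\to H^*M(A)$ is surjective. Both sides have dimension $2^l$, so $\partial\sigma$ is an equivalence. Thus $\partial$ has a right homotopy inverse, and $M\to E_1$ is null-homotopic.
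\end{proof}

\begin{lem}\label{lem:nullj}
For $1\le j<p-l-1$, the map $E_j\to E_{j+1}$ is null-homotopic.
\end{lem}

\begin{proof}
The inclusion $Z_j\to Z_{j+1}$ is null-homotopic. Indeed, contract the entries to the base point one after another. At each moment the number of entries outside $A$ exceeds its initial value by at most one. So it suffices to show that $Z_j\to E_j$ has a right homotopy inverse.

The space $Z_j(CA)$ is the polyhedral product of $(CA,A)$ over the $(j-1)$-skeleton of a simplex. This simplicial complex is shifted, so $Z_j$ has the homotopy type of a suspension \cite{GT13,IK13}. We can therefore form the self-map
\[
e=\frac1{(p-1)!}\sum_{g\in\Sigma_{p-1}}g,
\]
which is idempotent in homology. Then $Z_j$ is equivalent to the wedge of the mapping telescopes of $e$ and of $1-e$. The homology of the first summand is the module of invariants, which maps isomorphically to the coinvariants $H_*(E_j;\Z_{(p)})$. So that summand maps to $E_j$ by an equivalence.
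\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
By the three lemmas, the maps $E_j\to B_j$ with $0\le j\le p-l-1$ form an $A_{p-l}$-structure on $M(A)$. Apply Theorem \ref{thm:stasheff}.
\end{proof}

\section{Bar construction with strict unit}\label{sec:bar}

In \S\S\ref{sec:bar}--\ref{sec:trunc}, let $l$, $d$ and $M$ be as in Theorem \ref{thm:nonexist}, and put
\[
m=p-l+1,\qquad X=M\times Y .
\]
Here either $Y$ is a point, or $l\le p-3$ and $Y$ is as in part (2) of that theorem. In the second case $m\ge4$. \emph{We suppose that $X$ has an $A_m$-form}, and work towards a contradiction.

Let $V$ be the span of the $v_i$, and let $\Lambda=\Lambda(V)=H^*M$, regarded as a Hopf algebra with $V$ primitive. We use the same notation with other coefficients. Let $A\subset M$ be the $3d$-skeleton in a minimal $p$-local cell structure, so that $\widetilde H^*A=V$. Every exterior generator of $H^*X$ has degree less than $2d+2p^2<3d$. The pairs $(M^j,A^{\vee j})$ have no homology below degree $4d-2$.

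\begin{lem}\label{lem:window}
Let $2pd-2p^2\le t\le 2pd+2p^3$.
\begin{enumerate}
\item A sum of fewer than $p$ degrees of generators of $H^*X$ is less than $t$.
\item $H^t(M^j)=0$ for all $j$, unless $t\equiv 2pd-p\pmod q$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $d\ge p^4$, we have $(p-1)(2d+2p^2)\le 2pd-2p^2$ and $(p+1)(2d-1)>2pd+2p^3$. This gives (1). It also shows that a monomial in $H^t(M^j)$ is a product of exactly $p$ generators. Each of these has degree congruent to $2d-1$ modulo $q$.
\end{proof}

\subsection{Three diagrams}

Let $\Delta_m$ be the category of the ordered sets $[0],\dots,[m]$ and order-preserving \emph{injections}. An \emph{$m$-diagram} $W_\bullet$ is a functor from $\Delta_m^{op}$ to based spaces. Its colimit $\|W\|$ has a skeletal filtration. The resulting spectral sequence has $E_1^j=\widetilde H^*(W_j)$, with the alternating sum of the cofaces as $d_1$. The same definitions apply with $\infty$ in place of $m$.

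We recall the bar construction from \cite[\S8.1, \S9.4, \S10.3]{Iwa}. There is a topological category with objects $0,\dots,m$ in which the space of morphisms from $i$ to $j$ is
\[
\coprod_{a_0+\dots+a_{i+1}=j+2}K(a_0)\times\dots\times K(a_{i+1}),\qquad a_k\ge1 .
\]
The components are contractible and correspond to the injections $[i]\to[j]$, so this category is equivalent to $\Delta_m$. A morphism acts as a map $X^j\to X^i$. It discards the first $a_0-1$ and the last $a_{i+1}-1$ entries, and multiplies the others by the $A_m$-form in consecutive blocks of sizes $a_1,\dots,a_i$. This defines an $m$-diagram $X_\bullet$ with $X_j=X^j$.

Let $W_\bullet\subset X_\bullet$ be the subdiagram with
\[
W_j=X^j\quad(j<m),\qquad W_m=M^m .
\]
Because the unit is strict, the wedges $A_j=A^{\vee j}\subset X^j$ form a further subdiagram $A_\bullet\subset W_\bullet$. It is the restriction of the simplicial space $A\wedge S^1_\bullet$, where $S^1_\bullet$ is the simplicial circle.

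The coproduct of $H^*X$ is coassociative. This holds because $m\ge3$ if $Y$ is not a point, and because the generators are primitive for degree reasons if $Y$ is a point. So $\widetilde H^*(X_\bullet)=\Cob(H^*X)^{\le m}$, and Lemma \ref{lem:cobar} applies.

The reduced coproduct of a generator of $H^*X$ restricts to zero on $M\times M$, since its degree is less than $4d-2$. Hence $H^*X\to\Lambda$ is a map of Hopf algebras, and restriction to $M^j$ gives a surjection
\[
\res:\widetilde H^*(W_\bullet)\longrightarrow\Cob(\Lambda)^{\le m}
\]
which commutes with all cofaces. These remarks also hold over $\Z_{(p)}$ and $\Q$.

\begin{lem}\label{lem:collapse}
The spectral sequence of $W_\bullet$ with coefficients in $\Z_{(p)}$ has a torsion free $E_2$-term, and it collapses there.
\end{lem}

\begin{proof}
Let $P$ be the module of primitives of $H^*(X;\Z_{(p)})$. We have $E_2^0=0$, and $E_2^j=S^jP$ for $1\le j\le m-2$. There are exact sequences
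\[
0\to S^{m-1}P\to E_2^{m-1}\xrightarrow{\delta} H^*(X^m;\Z_{(p)}),\qquad
0\to S^mV\to E_2^m\xrightarrow{\delta}\Lambda^{\otimes(m+1)} .
\]
So $E_2$ is torsion free. It now suffices to prove collapse over $\Q$, and we may assume $m\ge3$.

Let $x\in E_2^1$ be a primitive class. For $2\le k\le m-2$ we have $d_kx=0$. Indeed, this holds already for $X_\bullet$, whose terms $E_2^j=S^jP$ with $j<m$ lie in even total degrees.

The remaining differential $d_{m-1}x$ lands in the column $j=m$, in internal degree less than $3d$. In these degrees the map $E_2^m(W_\bullet)\to E_2^m(A_\bullet)$ is an isomorphism. The spectral sequence of $A_\bullet$ collapses at $E_2$, because it comes from the skeletal filtration of a CW complex smashed with $A$. So no differential hits this part of $E^m(W_\bullet)$, and $d_{m-1}x=0$.

Thus a basis of primitives extends to a map from $\|W\|$ to a product $B$ of even rational Eilenberg--Mac\,Lane spaces. This gives a map from $W_\bullet$ to the \v Cech nerve of $\ast\to B$, which is the bar construction of $\Omega B$. The map is a rational equivalence in degrees $j<m$, so it is an isomorphism on $E_2^j$ for $j\le m-2$. The spectral sequence of the untruncated \v Cech nerve is even and collapses. Hence all classes of $E_2^j(W_\bullet)$ with $j\le m-2$ are permanent cycles. The other two columns support no higher differentials.
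\end{proof}

\subsection{The universal example}

Let $BG=\Omega^\infty\Sigma^{2d}BP$ and $G=\Omega BG$. Let $G_\bullet$ be the \v Cech nerve of $\ast\to BG$, so that $G_j=G^j$ and $\|G_\bullet\|\simeq BG$. Let $y\in H^{2d}(BG)$ and $\iota\in H^{2d-1}(G)$ be the fundamental classes.

Wilson \cite{Wils73} proved that $H^*(G;\Z_{(p)})$ is torsion free and is an exterior algebra on odd generators. The degrees of the generators are those of $\pi_*G\otimes\Q$. So by Lemma \ref{lem:cobar},
\begin{equation}\label{eq:wilson}
H^*G=\Lambda(P_G),\qquad\text{$P_G$ primitive, in degrees}\equiv 2d-1\pmod q .
\end{equation}

\begin{prop}\label{prop:map}
There is a map of $m$-diagrams $W_\bullet\to G_\bullet$ for which the composite
\[
\Cob(H^*G)^{\le m}\to\widetilde H^*(W_\bullet)\xrightarrow{\res}\Cob(\Lambda)^{\le m}
\]
is induced by a map of Hopf algebras $H^*G\to\Lambda$ which commutes with $\St^1$ and sends $\iota$ to $v_1$.
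\end{prop}

\begin{proof}
Choose a primitive class in $H^{2d-1}(X;\Z_{(p)})$ which restricts to $v_1$. By Lemma \ref{lem:collapse}, it extends from the $1$-skeleton $\Sigma X$ to a class in $H^{2d}(\|W\|;\Z_{(p)})$. By the same lemma, $H^*(\|W\|;\Z_{(p)})$ is free of finite rank. So the Atiyah--Hirzebruch spectral sequence for $BP^*\|W\|$ collapses, and the class lifts to a based map $\|W\|\to BG$.

Since $W_0$ is a point, the universal property of the \v Cech nerve gives a map $W_\bullet\to G_\bullet$. Compatibility with the faces shows that $W_1=X\to G$ is an H-map. It also shows that $W_j\to G^j$ is homotopic to the restriction of the $j$-fold product of this H-map.
\end{proof}

\section{A cohomology operation of order $l$}\label{sec:op}

\subsection{The tower}

Write $D=\St^1$, and let $r\in\{1,\dots,p-1\}$ be the residue of $d$ modulo $p$. The Adem relation $\St^1\St^k=(k+1)\St^{k+1}$ gives
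\begin{equation}\label{eq:adem}
D^p=0,\qquad D^r\,\St^{d-r}=r!\,\St^d .
\end{equation}
Put $\theta_s=D^r$ for even $s$ and $\theta_s=D^{p-r}$ for odd $s$, so that $\theta_{s+1}\theta_s=0$. Define
\[
t_0=2pd-rq,\qquad t_{s+1}=t_s+|\theta_s|,\qquad I^s=\Sigma^{t_s}H\F_p\quad(0\le s\le l).
\]
Then $t_1=2pd$ and $t_l-t_0<2p^3$, and all $t_s$ are congruent to $2pd\equiv2d$ modulo $q$. For $0\le a\le p$, the number $t_s-a$ lies in the range of Lemma \ref{lem:window}.

\begin{lem}\label{lem:tower}
There is a functor $I^\bullet$ from $\Delta_l$ to spectra with values $I^s$, in which $d^0:I^s\to I^{s+1}$ is $\theta_s$ and the other cofaces are zero.
\end{lem}

\begin{proof}
Since $\theta_{s+1}\theta_s=0$, this prescription is a functor to the homotopy category. The nerve of $\Delta_l$ has dimension $l$. So the obstructions to lifting the functor lie in the groups $\pi_i\Map(I^s,I^{s'})$ with $s<s'$ and $1\le i\le l-2\le p-3$.

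Such a group is the part of the Steenrod algebra in degree $t_{s'}-t_s-i$. This degree is less than $2p^3$ and congruent to $-i$ modulo $q$. A Milnor basis element with that residue involves at least $q-i\ge p+1$ distinct Milnor primitives, so its degree exceeds $2p^p$. Hence the groups vanish.
\end{proof}

For an $m$-diagram or $\infty$-diagram $Z_\bullet$ and an interval $J\subset\Z$, define a spectrum
\[
T_J(Z)=\lim_{j,s}\ \tau_J F(\Sigma^\infty Z_j,I^s),
\]
where $F$ denotes the function spectrum. Thus $T_\Z(Z)=F(\Sigma^\infty\|Z\|,\lim I^\bullet)$, and it is filtered by the spectra $T_{\ge a}(Z)$, with layers $T_{\{a\}}(Z)$.

The layers are algebraic. For a cochain complex $L$ of graded $\F_p[D]/(D^p)$-modules, let $Q(L)$ be the total complex of
\[
L\xrightarrow{\theta_0}L\xrightarrow{\theta_1}\cdots\xrightarrow{\theta_{l-1}}L\qquad(\text{columns }s=0,\dots,l).
\]
Let $Q_a(L)$ be the direct summand in which column $s$ is taken in internal degree $t_s-a$. Since $\pi_aF(\Sigma^\infty Z_j,I^s)=\widetilde H^{t_s-a}(Z_j)$, we have
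\begin{equation}\label{eq:layer}
\pi_uT_{\{a\}}(Z)=H^{a-u}\,Q_a(\widetilde H^*Z_\bullet).
\end{equation}
For a class in $\pi_uT_{\ge a}(Z)$, we call its image in \eqref{eq:layer} its \emph{leading term}.

\subsection{The operation in the universal example}

\begin{prop}\label{prop:universal}
There is a class $\xi\in\pi_{-1}T_{\ge p}(G)$ which maps to zero in $\pi_{-1}T_\Z(G)$ and has the following property. Its leading term is represented by a cocycle whose component in column $0$ is zero, and whose component in column $1$ represents a non-zero multiple of $\iota^p\in S^pP_G$.
\end{prop}

\begin{proof}
Let $T^+_J$ be the fibre of the projection from $T_J(G)$ to $\lim_j\tau_JF(\Sigma^\infty G_j,I^0)$. Its layers are computed by the subcomplexes $Q_a^+$ formed by the columns $s\ge1$. Apply the connecting homomorphism to $\St^{d-r}y\in H^{t_0}(BG)$. We obtain a class
\[
\Theta\in\pi_{-1}T^+_\Z
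\]
which maps to zero in $\pi_{-1}T_\Z(G)$.

Projection to column $1$ gives a map of filtered spectra
\begin{equation}\label{eq:col1}
T^+_{\ge a}\longrightarrow\Sigma^{-1}\lim_j\tau_{\ge a}F(\Sigma^\infty G_j,I^1).
\end{equation}
By \eqref{eq:adem} and the unstable relation, it sends $\Theta$ to $\pm r!\,\St^dy=\pm r!\,y^p$ in $H^{2pd}(BG)$.

The spectral sequence of the right hand side of \eqref{eq:col1} is, after reindexing, the Rothenberg--Steenrod spectral sequence $S^*P_G\Rightarrow H^*(BG)$. On $H^{2pd}(BG)$ the index $a$ is the usual bar filtration. This spectral sequence is multiplicative, and it collapses because it is even. Hence $y^p$ has a unique lift to each filtration $a\le p$. The leading term of the lift is zero for $a<p$, and it is $\pm\iota^p$ for $a=p$. So it remains only to show that $\Theta$ lifts to $\pi_{-1}T^+_{\ge p}$. The image of any such lift will serve as $\xi$.

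Only terms with $s\ge1$ and $j\ge1$ contribute to $T^+_J$. So $T^+_{\le0}$ has no homotopy above degree $-2$, and $\Theta$ lifts to filtration $1$. Suppose that it lifts to filtration $a<p$ but not to filtration $a+1$. Then it defines a non-zero element of a natural subquotient of $H^{a+1}Q_a^+$. That group has a finite filtration by subquotients of the groups
\begin{equation}\label{eq:pieces}
(S^jP_G)^{t_s-a},\qquad s+j=a+1,\quad s,j\ge1 .
\end{equation}

Let $\lambda\in\Z$ be a primitive root modulo $p$. Multiplication by $\lambda$ on $BP$ induces a self-map of $G_\bullet$. It multiplies $y$, and hence $\Theta$, by $\lambda$, and it multiplies $S^jP_G$ by $\lambda^j$. So one of the groups \eqref{eq:pieces} with $j\equiv1\pmod{p-1}$ is non-zero. As $1\le j\le a<p$, we get $j=1$ and $s=a$. Now \eqref{eq:wilson} gives $t_a-a\equiv2d-1\pmod q$, and so $a=1$.

But $H^2Q_1^+$ is a subgroup of $P_G$, lying in column $1$. So the leading term of a lift of $\Theta$ to filtration $1$ is that of $\pm r!\,y^p$, which is zero. Thus $\Theta$ lifts to filtration $2$, contrary to the choice of $a$.
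\end{proof}

\subsection{The operation on $W_\bullet$}

The hypothesis on the action of $\St^1$ enters through the following statement, which is proved in Appendix \ref{app}.

\begin{prop}\label{prop:algebra}
Let $z$ be a cocycle of degree $p+1$ in $Q(\Cob(\Lambda))$. Suppose that its component in column $0$ is zero, and that its component in column $1$ represents a non-zero multiple of $v_1^p\in S^pV$. Then the image of $z$ in $Q(\Cob(\Lambda)^{\le m})$ is not a coboundary.
\end{prop}

By \eqref{eq:layer}, the map $\res$ induces a homomorphism
\[
\res_*:\pi_{-1}T_{\{p\}}(W)\longrightarrow H^{p+1}Q_p(\Cob(\Lambda)^{\le m}).
\]

\begin{prop}\label{prop:class}
There is a class $\zeta\in\pi_{-1}T_{\{p\}}(W)$ with $\res_*\zeta\ne0$ which maps to zero in $\pi_{-1}T_{[m-1,p]}(W)$.
\end{prop}

\begin{proof}
Restrict $\xi$ to $\Delta_m$ and pull it back along the map of Proposition \ref{prop:map}. We get $\xi_W\in\pi_{-1}T_{\ge p}(W)$. Let $\zeta$ be its leading term. Propositions \ref{prop:map}, \ref{prop:universal} and \ref{prop:algebra} show that $\res_*\zeta\neq0$.

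The class $\xi_W$ maps to zero in $\pi_{-1}T_\Z(W)$. It suffices to show that it maps to zero already in $\pi_{-1}T_{\ge m-1}(W)$. This will follow if $\pi_0T_{\le m-2}(W)=0$.

The spectrum $T_{\le-1}(W)$ has no homotopy in non-negative degrees. For $0\le a\le m-2$, the group $\pi_0T_{\{a\}}(W)=H^aQ_a(\widetilde H^*W_\bullet)$ is built from the groups $H^j(\widetilde H^*W_\bullet)$ with $j\le m-2$, taken in the internal degrees $t_s-a$. For $j=0$ these groups are zero. For $1\le j\le m-2$ they are the $j$-th symmetric powers of the primitives of $H^*X$. As $j<p$, they vanish in these degrees by Lemma \ref{lem:window}(1).
\end{proof}

\section{Truncated cochain algebras}\label{sec:trunc}

The purpose of this section is to prove the following statement.

\begin{prop}\label{prop:factor}
The homomorphism $\res_*$ factors through $\pi_{-1}T_{[m-1,p]}(W)$.
\end{prop}

We have $p-(m-1)=l<q$. So Lemma \ref{lem:window}(2) shows that
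\begin{equation}\label{eq:sparse}
\tau_{[m-1,p]}F(\Sigma^\infty M^j,I^s)\ \text{ has homotopy only in degree }p .
\end{equation}
If $Y$ is a point, it follows that $T_{\{p\}}(W)\to T_{[m-1,p]}(W)$ is an equivalence, and the proposition holds.

For the rest of the section, assume $l\le p-3$. The spaces $M^j$ need not form a subdiagram of $W_\bullet$. We shall see that their cochain algebras form a quotient diagram, once the mapping spaces are truncated. The use of truncated additive presheaves is borrowed from the theory of synthetic spectra \cite{Pst23}, but no results of that theory are needed.

Let $R=\tau_{\le 2p^3}\mathbb S_{(p)}$, a commutative ring spectrum, and let $\Perf_R$ be its $\infty$-category of perfect modules. Let $\Cat$ be the $\infty$-category of presheaves on $\Perf_R$ which take finite sums to products and whose values are $l$-truncated spaces. Day convolution makes $\Cat$ a presentably symmetric monoidal $\infty$-category; see \cite[\S5.5.8]{HTT} and \cite[\S4.8.1, \S4.8.2]{HA}. The functor
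\[
h:\Perf_R\to\Cat,\qquad h(U)=\tau_{\le l}\Map(-,U),
\]
is symmetric monoidal, preserves finite sums, and satisfies $\Map(hU,\mathcal F)=\mathcal F(U)$. It has a universal property. Let a functor on $\Perf_R$ preserve finite sums and take values in a presentable $\infty$-category with $l$-truncated mapping spaces. Then it extends along $h$.

For a finite complex $Z$, or its $p$-localization, put
\[
\Phi(Z)=h\big(F(\Sigma^\infty Z_+,R)\big)\in\CAlg(\Cat).
\]
The contravariant functor $\Phi$ takes finite products to coproducts of commutative algebras.

\begin{lem}\label{lem:free}
For odd $e$, the algebra $\Phi(S^e)$ is the free commutative algebra on $h(\Sigma^{-e}R)$.
\end{lem}

\begin{proof}
Put $U=\Sigma^{-e}R$. The underlying object of $\Phi(S^e)$ is $\mathbf 1\oplus hU$. That of the free algebra is $\bigoplus_{j\ge0}(hU^{\otimes j})_{h\Sigma_j}$. So we must show that the summands with $j\ge2$ vanish. This means that $\mathcal F(U^{\otimes j})^{h\Sigma_j}$ is contractible for every $\mathcal F\in\Cat$.

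The space $\mathcal F(U^{\otimes j})$ is naturally an infinite loop space. Its homotopy groups are $\Z_{(p)}$-modules and lie in degrees $0,\dots,l$. The group $\Sigma_j$ acts on them by the sign character, since it acts in this way on $U^{\otimes j}$ in the homotopy category. We have $l\le p-3$. By the homotopy fixed point spectral sequence and the universal coefficient theorem, it is therefore enough to know that
\[
H_i(\Sigma_j;\F_p^{\mathrm{sgn}})=0\qquad\text{for }j\ge2\text{ and }i\le p-3 .
\]

The sum of these groups over all $i$ and $j$ is the homology of the free $E_\infty$-algebra on an odd class $x$. It is the free graded commutative algebra on $x$ and on admissible Dyer--Lashof operations applied to $x$ \cite[Part I]{CLM76}. Since $x^2=0$, each monomial with $j\ge2$ involves such an operation. The lowest of these lies in $H_{p-2}(\Sigma_p;\F_p^{\mathrm{sgn}})$, which gives the required vanishing.
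\end{proof}

The inclusions $A^{\vee j}\subset M^j\subset W_j$ induce maps of algebras
\[
\Phi(W_j)\xrightarrow{\ f_j\ }\Phi(M^j)\xrightarrow{\ g_j\ }\Phi(A^{\vee j}).
\]

\begin{lem}\label{lem:quotient}
There are a functor $U^\bullet:\Delta_m\to\CAlg(\Cat)$ and a map $\Phi(W_\bullet)\to U^\bullet$ whose component at $[j]$ is equivalent to $f_j$.
\end{lem}

\begin{proof}
We claim that each $f_j$ is left orthogonal to each $g_i$. This means that every commutative square from $f_j$ to $g_i$ has a contractible space of diagonal fillers.

Let $S^e$ be a factor of $Y$. By Lemma \ref{lem:free},
\[
\Map_{\CAlg(\Cat)}(\Phi S^e,\Phi Z)=\tau_{\le l}\Map(\Sigma^\infty Z_+,\Sigma^eR).
\]
The spectrum $\Sigma^eR$ has no homotopy above degree $e+2p^3<3d$. The pair $(M^i,A^{\vee i})$ has no homology below degree $4d-2$. So $g_i$ induces an equivalence on these mapping spaces. In other words, $\mathbf 1\to\Phi(S^e)$ is left orthogonal to $g_i$.

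Taking coproducts, the same holds for $\mathbf 1\to\Phi(Y^j)$. It then holds for the retraction $\Phi(Y^j)\to\mathbf 1$ given by the base point, because the composite of the two maps is the identity. For $j<m$, the map $f_j$ is a pushout of this retraction, and $f_m$ is an identity map. This proves the claim.

The maps $f_j$ generate a factorization system on the presentable $\infty$-category $\CAlg(\Cat)$ \cite[5.5.5.7]{HTT}. By the claim, all the $g_i$ belong to its right class. It induces a factorization system on functors from $\Delta_m$, defined objectwise \cite[5.2.8.18]{HTT}. Factor the map of diagrams $\Phi(W_\bullet)\to\Phi(A_\bullet)$ as
\[
\Phi(W_\bullet)\to U^\bullet\to\Phi(A_\bullet).
\]
By uniqueness of factorizations, this is equivalent at $[j]$ to the factorization $g_jf_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:factor}]
Since $t_0\le t_s<t_0+2p^3$, the map $I^s\to\tau_{\le t_0+2p^3}(R\wedge I^s)$ is an equivalence. So $I^\bullet$ is a diagram of $R$-modules. Consider the functor
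\[
U\longmapsto\tau_{[m-1,p]}(U\wedge_RI^\bullet)
\]
on $\Perf_R$. It preserves finite sums. Its values are $\Delta_l$-diagrams of spectra with homotopy in degrees $[m-1,p]$. These diagrams form a presentable $\infty$-category whose mapping spaces are $l$-truncated, because $p-(m-1)=l$. So the functor extends along $h$ to a functor $\Psi$ on $\Cat$.

We have $\Psi\Phi(Z)=\tau_{[m-1,p]}F(\Sigma^\infty Z,I^\bullet)$, since the base point contributes nothing in these degrees. Apply $\Psi$ to the map of Lemma \ref{lem:quotient} and take limits. We obtain a map
\[
T_{[m-1,p]}(W)\longrightarrow\lim_{j,s}\Psi(U^j)^s .
\]

By \eqref{eq:sparse}, the spectrum $\Psi(U^j)^s$ has homotopy only in degree $p$, where it is $H^{t_s-p}(M^j)$. On $\pi_p$, the map $\Psi(f_j)$ is the restriction from $W_j$ to $M^j$. This is surjective, so the cofaces of $\pi_p\Psi(U^\bullet)$ must be those of $\Cob(\Lambda)$. Hence $\pi_{-1}$ of the limit is $H^{p+1}Q_p(\Cob(\Lambda)^{\le m})$, and the resulting homomorphism out of $\pi_{-1}T_{\{p\}}(W)$ is $\res_*$.
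\end{proof}

\section{Proofs of Theorems \ref{thm:nonexist} and \ref{thm:main}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:nonexist}]
Suppose that $M$, in case (1), or $M\times Y$, in case (2), has an $A_{p-l+1}$-form. Proposition \ref{prop:class} gives a class $\zeta$ with $\res_*\zeta\ne0$ which vanishes in $\pi_{-1}T_{[m-1,p]}(W)$. This contradicts Proposition \ref{prop:factor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n=1$ take $S^2$. For $n=2$ take $S^7$, which has no homotopy associative multiplication by James \cite{Jam57}.

Let $n\ge3$, let $p>n$ be a prime, and put $l=p-n$. Then $1\le l\le p-3$. Choose any $d\ge p^4$ prime to $p$, and put $N=d+(l-1)(p-1)$. Let $M=M(A(l,d))$. Let $Y$ be the product of the spheres $S^{2k-1}_{(p)}$ over those $k$ with $2\le k\le N$ which are not of the form $d+i(p-1)$, $0\le i<l$. Then $M\times Y$ has the rational homotopy type of $\SU(N)$. By Theorem \ref{thm:nonexist}(2), it admits no $A_{n+1}$-form.

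We now apply Zabrodsky's mixing construction \cite{Zab70} to $A_n$-structures. Take the ladders of \S\ref{sec:sym} for $A(l,d)$ and for the spheres in $Y$, in degrees $j\le n-1$, and form their product. This is an $A_n$-structure $E_j\to B_j$ on $M\times Y$. By \eqref{eq:DT}, it maps to a fibration with contractible total space over
\[
B_\Q=\prod_{k=2}^NK(\Q,2k).
\]
The induced map of fibres $M\times Y\to\Omega B_\Q$ is a rationalization.

Let $B'=B\SU(N)[1/p]$, and choose a rationalization $B'\to B_\Q$. The path fibration of $B'$ maps to the same fibration over $B_\Q$. Take homotopy pullbacks of fibres, of total spaces and of bases. We obtain compatible fibre sequences
\[
X\longrightarrow E'_j\longrightarrow B'_j=B_j\times_{B_\Q}B',\qquad
X=(M\times Y)\times_{\Omega B_\Q}\SU(N)[1/p].
\]
The spaces $B'_j$ are connected, and the projections $E'_j\to E_j$ are equivalences. So the maps $E'_{j-1}\to E'_j$ are null-homotopic. Replace $E_0'\to B_0'$ by $X\to\ast$. The result is an $A_n$-structure on $X$, and $X$ admits an $A_n$-form by Theorem \ref{thm:stasheff}.

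The pullback defining $X$ is an arithmetic square. Hence $X$ is simply connected, with $X_{(p)}\simeq M\times Y$ and $X[1/p]\simeq\SU(N)[1/p]$. The total integral homology of $X$ is finitely generated, because it becomes a finitely generated module after each of these two localizations. So $X$ has the homotopy type of a finite complex. Finally, an $A_{n+1}$-form on $X$ would give one on $X_{(p)}\simeq M\times Y$, and there is none.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:algebra}}\label{app}

Recall that $D$ acts on $V$ as a single Jordan block of size $l\le p-1$; we have $Dv_l=0$ for degree reasons. It acts as a derivation on tensor, symmetric and exterior powers. The following lemma is known to representation theorists (compare \cite{EOV17}), and we include the short proof.

\begin{lem}\label{lem:tilting}
For $p-l+1\le j\le p-1$, the module $S^jV$ is free over $\F_p[D]/(D^p)$.
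\end{lem}

\begin{proof}
Identify $V$ with the simple $SL_2$-module of dimension $l$, and $D$ with a root vector. We use the following facts on tilting modules \cite[Chapter II.E]{Jan03}. They are closed under tensor products and direct summands. The indecomposable tilting module $T(k)$ of highest weight $k\le p-2$ is the simple module of dimension $k+1$. For $k\ge p-1$, it is projective over the first Frobenius kernel. It is then free over $\F_p[D]/(D^p)$, and its character is divisible by the Steinberg character.

Evaluate characters at $\exp(\pi\sqrt{-1}/p)$, and write $[k]=\sin(k\pi/p)/\sin(\pi/p)$. The module $T(k)$ gives $[k+1]>0$ for $k\le p-2$, and it gives $0$ for $k\ge p-1$.

As $j<p$, the module $S^jV$ is a summand of $V^{\otimes j}$, so it is a tilting module. Its character has the value
\[
\frac{[l]\,[l+1]\cdots[l+j-1]}{[1]\,[2]\cdots[j]} .
\]
This is zero, because $l\le p\le l+j-1$. So no $T(k)$ with $k\le p-2$ occurs in $S^jV$.
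\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:algebra}]
Let $\pi:\Lambda\to V$ be the projection to $\Lambda^1V$, and let $a\mapsto\bar a$ be the projection to the augmentation ideal. Put
\[
L^j=S^{j-1}V\otimes\Lambda^{p-j+1}V\quad(1\le j\le p),\qquad L^j=0\quad\text{otherwise}.
\]
Give $L$ the Koszul differential $f\otimes a\mapsto(-1)^j\sum f\,\pi(a')\otimes\overline{a''}$, where $\psi(a)=\sum a'\otimes a''$.

The complex $\Cob(\Lambda)$ is the direct sum of subcomplexes, according to the total number of factors from $V$. On the summand with $p$ factors, define
\[
\varphi(a_1\otimes\dots\otimes a_j)=\pi(a_1)\cdots\pi(a_{j-1})\otimes\bar a_j\in L^j,
\]
and let $\varphi$ be zero on the other summands.

The map $\varphi$ commutes with $D$. It kills the images of $d^0$ and $d^{j+1}$, since $\pi(1)=0$ and $\bar1=0$. It kills the image of $d^i$ for $1\le i<j$, since $(\pi\otimes\pi)\psi(vw)=v\otimes w-w\otimes v$ is zero in $S^2V$. The remaining term $(-1)^jd^j$ gives the differential of $L$. So $\varphi$ is a chain map. It induces maps $Q(\Cob(\Lambda))\to Q(L)$ and $Q(\Cob(\Lambda)^{\le m})\to Q(L^{\le m})$. It suffices to show that $\varphi(z)$ has non-zero image in $H^{p+1}Q(L^{\le m})$.

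Multiplication $L^p=S^{p-1}V\otimes V\to S^pV$ vanishes on the image of $L^{p-1}$. So it induces a homomorphism
\[
H^{p+1}Q(L)\longrightarrow H^1Q(S^pV)\subset S^pV/D^rS^pV ,
\]
where $S^pV$ is regarded as a complex in degree $0$. This sends $\varphi(z)$ to a non-zero multiple of $v_1^p$. That element spans the lowest degree of $S^pV$, so it is not in the image of $D^r$. Hence $\varphi(z)$ is non-zero in $H^{p+1}Q(L)$.

Finally, let $L^{>m}$ be the kernel of $L\to L^{\le m}$. For $m<j\le p$, the module $S^{j-1}V$ is free by Lemma \ref{lem:tilting}. So is $L^j$, because $\F_p[D]/(D^p)$ is a Hopf algebra. For a free module, the sequence with maps $\theta_0,\dots,\theta_{l-1}$ is exact except in the columns $s=0$ and $s=l$. So the cohomology of $Q(L^{>m})$ lies in total degrees
\[
j\le p\qquad\text{or}\qquad j+l\ge m+1+l=p+2 .
\]
Thus $H^{p+1}Q(L^{>m})=0$, and $H^{p+1}Q(L)\to H^{p+1}Q(L^{\le m})$ is injective.
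\end{proof}

\end{document}
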